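\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\def\bx{\hfill $\Box$}
\def\pf{\noindent{\bf Proof.}\ }
\def\tr{\operatorname{tr}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\cB{{\cal B}}
\def\cE{{\cal E}}
\def\cN{{\cal N}}
\def\cK{{\cal K}}
\def\cV{{\cal V}}
\def\one{{\bf 1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{center}
{\huge Subtableaux that fill almost all\\[5pt] of a random Young tableau}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
McKay, Morse and Wilf showed that a random Young tableau of $n$ cells contains a fixed tableau $T$ of shape $\lambda\vdash k$ with limiting probability $f^\lambda/k!$. We let $k$ range all the way up to $n$. If $\sqrt n\ll n-k\ll n$, then for almost every $T$ that occurs, \textit{the true probability exceeds $f^\lambda/k!$ by the factor $\exp\{(\frac12-\frac{\pi^2}{24}+o(1))\frac{n}{n-k}\}$}. We prove a corresponding law of large numbers when $n-k=O(\sqrt n)$, and we find the order of the relative entropy between the two distributions for every $k$ and $n$.
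\end{abstract}

\section{Main results}

For a standard Young tableau $T$ of shape $\lambda\vdash k$, let $N(n;T)=N(n;\lambda)$ count the tableaux of $n$ cells in which the letters $1,\dots,k$ form $T$. Let $t_n$ count all tableaux of $n$ cells, and $f^\lambda$ those of shape $\lambda$. McKay, Morse and Wilf \cite{mmw} proved that
\[L_{n,k}(\lambda)=\frac{N(n;T)/t_n}{f^\lambda/k!}\]
tends to 1 when $T$ is fixed. Our main theorem evaluates this ratio at the other end of the range.

\begin{theorem}\label{th:main}
There is a continuous nonincreasing function $\Phi:[0,\infty)\to(0,\infty)$, with
\[\lim_{s\to\infty}s\,\Phi(s)=\frac12-\frac{\pi^2}{24}=0.0887\ldots,\]
for which the following holds. Let $k=k(n)\le n$ and $k/n\to1$. Let $T$, of shape $\lambda$, be the subtableau of $k$ cells in a uniformly random tableau of $n$ cells. Then
\[\frac{N(n;T)}{t_n}=\frac{f^\lambda}{k!}\exp\left\{(1+o(1))\sqrt n\;\Phi\Bigl(\frac{n-k}{\sqrt n}\Bigr)\right\},\]
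where the $o(1)$ tends to $0$ in probability.
\end{theorem}

Away from the last $O(\sqrt n)$ letters the answer is explicit, and the proof also bounds the number of exceptions.

\begin{corollary}\label{cor:meso}
Suppose that $(n-k)/\sqrt n\to\infty$ and $k/n\to1$. For each $\varepsilon>0$ there is a $c>0$ such that, for large $n$,
\[\left|\frac{n-k}{n}\log L_{n,k}(\lambda)-\Bigl(\frac12-\frac{\pi^2}{24}\Bigr)\right|\le\varepsilon\]
holds for all but a fraction $e^{-cn/(n-k)}$ of the tableaux of $n$ cells.
\end{corollary}

The mean $D(n,k)$ of $\log L_{n,k}(\lambda)$ is the relative entropy of the true distribution of $T$ with respect to the distribution $f^\lambda/k!$. The next statement places no restriction on the size of $k$.

\begin{theorem}\label{th:all}
There are absolute constants $c,C>0$ such that, for all $3\le k\le n$,
\[\frac{c\,k^3}{n^2(n-k+\sqrt n)}\le D(n,k)\le\frac{C\,k^3}{n^2(n-k+\sqrt n)}.\]
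Moreover, $L_{n,k}(\lambda)\to1$ in probability if and only if $k=o(n)$.
\end{theorem}

Here are two consequences for a collection $\cal C$ of tableaux of $k$ cells, such as those with given entries in given cells.
\begin{enumerate}
\item By Pinsker's inequality, the probability that $T\in\cal C$ differs from $\sum_{T\in\cal C}f^{\lambda(T)}/k!$ by $O((k/n)^{3/2})$, uniformly in $\cal C$, $k$ and $n$.
\item If $k/n\to1$, there are collections of probability $1-o(1)$ for which that sum is only $\exp\{-(1+o(1))\sqrt n\,\Phi((n-k)/\sqrt n)\}$. By Theorem \ref{th:main}, the exponent cannot be improved.
\end{enumerate}

Stanley \cite{st} found exact formulas for $N(n;T)$ and a complete asymptotic expansion for fixed $T$. Jaggard \cite{ja} gave another exact formula, and Grabiner \cite{gr} and Kim \cite{ki} proved analogues of the limit theorem, again for fixed $T$. Dousse and F\'eray \cite{df} let the inner shape grow, with the outer shape prescribed. M\'eliot \cite{me} and Raposo \cite{ra} proved central limit theorems for global statistics of a uniform tableau and its subtableaux. Those theorems do not control individual probabilities, but they suggest our constant. If the $j$th Fourier mode of the shape were an independent Gaussian whose variance is inflated by $1+(k/n)^j$, the relative entropy would be asymptotic to $\frac{n}{n-k}\cdot\frac12\int_0^\infty(e^{-s}-\log(1+e^{-s}))\,ds$. The difficulty is that the number of relevant modes is unbounded. The closest precedent for the form of Theorem \ref{th:main} is Bufetov's proof \cite{bu} of the Vershik--Kerov entropy conjecture for Plancherel measure.

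We have no closed formula for $\Phi(s)$ at finite $s$.

\section{Proof of Theorems \ref{th:main} and \ref{th:all}}

From now on $m=n-k$. The shape of the subtableau has distribution $P_{n,k}(\alpha)=f^\alpha N(n;\alpha)/t_n$. With $Q_k(\alpha)=(f^\alpha)^2/k!$ we have $L_{n,k}=P_{n,k}/Q_k$. Put
\[M_q(n,k)=\E_{Q_k}L_{n,k}^q=\E_{P_{n,k}}L_{n,k}^{q-1}.\]
The measures $f^{\lambda(T)}/k!$ on tableaux are consistent as $k$ varies, and under them $L_{n,k}$ is a martingale in $k$. Hence $D(n,k)$ is nondecreasing in $k$. So is $M_q(n,k)$ for $q>1$, while for $0<q<1$ it is nonincreasing.

Most of the work lies in two lemmas, which are proved in sections \ref{sec:meso} and \ref{sec:window}.

\begin{lemma}\label{lem:mom}
Suppose that $m/\sqrt n\to\infty$ and $m/n\to0$. For $0<q<2$,
\[\limsup\frac mn\log M_q(n,k)\le\psi(q):=\frac12\,\mathrm{Li}_2(q-1)-\frac{\pi^2}{24}(q-1),\]
where $\mathrm{Li}_2(z)=\sum_{j\ge1}z^j/j^2$.
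\end{lemma}

\begin{lemma}\label{lem:win}
For each $s\ge0$ there is a number $\Phi(s)$ such that $n^{-1/2}\log L_{n,k}\to\Phi(s)$ in $P_{n,k}$-probability whenever $m/\sqrt n\to s$.
\end{lemma}

We also need the second moment. Let $r_n(\sigma)$ be the number of square roots of $\sigma$ in ${\cal S}_n$. It is the sum of all irreducible characters, so its restriction to ${\cal S}_k$ is $\sum_\alpha N(n;\alpha)\chi^\alpha$. By orthogonality,
\[M_2(n,k)=\sum_{\sigma\in{\cal S}_k}(r_n(\sigma)/t_n)^2.\]
If $\sigma$ moves exactly $j$ letters, then $r_n(\sigma)$ is $t_{n-j}$ times the number of square roots on those letters. This is 0 when $j=2$. Also $\sum_{\sigma\in{\cal S}_j}r_j(\sigma)^2=j!\,p(j)$, where $p$ is the partition function. Induction on $t_n=t_{n-1}+(n-1)t_{n-2}$ gives $\sqrt n\le t_n/t_{n-1}\le\sqrt n+1$. Therefore $M_2\le1+\sum_{j=3}^kp(j)(k/n)^j$. The standard bounds $p(j)\le e^{C\sqrt j}$ and $\sum p(j)z^j\le\exp\frac{\pi^2z}{6(1-z)}$ now give
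\begin{equation}\label{eq:m2}
D(n,k)\le\log M_2(n,k)\le\frac{Ck^3}{n^2(m+\sqrt n)}.
\end{equation}

Note that $\psi(1)=0$ and $\psi'(1)=\frac12-\frac{\pi^2}{24}$. Markov's inequality for $L^{q-1}$, with $q$ slightly above and slightly below 1, thus turns Lemma \ref{lem:mom} into Corollary \ref{cor:meso}. In the same range, Jensen's inequality $(q-1)D\le\log M_q$ gives
\begin{equation}\label{eq:D}
D(n,k)\sim\psi'(1)\,n/m.
\end{equation}

Lemma \ref{lem:win} and Corollary \ref{cor:meso} hold along arbitrary sequences. A diagonal choice of $(n,k)$ therefore shows that $\Phi$ is continuous and that $s\Phi(s)\to\psi'(1)$. Under $P_{n,k}$ we have $\E L\le e^{C\sqrt n}$ and $\E L^{-1}\le1$, so the convergence in Lemma \ref{lem:win} also holds in mean. Hence $\Phi$ is nonincreasing, and so positive. Passing to subsequences on which $m/\sqrt n$ converges in $[0,\infty]$ proves Theorem \ref{th:main}. \bx

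\medskip
We turn to the lower bound in Theorem \ref{th:all}. By (\ref{eq:D}) there is an $A\ge2$ for which it holds when $A\sqrt n\le m\le n/A$. For large $n$, monotonicity extends it to $m<A\sqrt n$.

Suppose that $m>n/A$, or that $n$ is bounded. Then $M_2\le C$. Let $Y(\alpha)=\sum\chi^\alpha(\sigma)/f^\alpha$, summed over the 3-cycles of ${\cal S}_k$. We have $\E_QY=0$ and
\[\E_PY=\tfrac13k(k-1)(k-2)\,t_{n-3}/t_n\ge ck^3n^{-3/2}.\]
The moment $\E_QY^4$ counts quadruples of 3-cycles with product 1. Such a quadruple involves at most six letters, so $\E_QY^4\le Ck^6$. With norms taken under $Q_k$,
\[\E_PY=\E_Q(L-1)Y\le\|\sqrt L-1\|_2\,\|\sqrt L+1\|_4\,\|Y\|_4.\]
Thus $D\ge-2\log M_{1/2}\ge2-2M_{1/2}=\|\sqrt L-1\|_2^2\ge c(k/n)^3$, as required.

Finally, $k=o(n)$ gives $M_2\to1$ and hence $L\to1$. Conversely, $L\to1$ forces $M_{1/2}\to1$. By the last inequality and monotonicity, this forces $k=o(n)$. \bx

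\section{Randomizing the two sizes}\label{sec:pois}

We work in the Hilbert space with the Schur functions $s_\alpha$ as orthonormal basis, and write $\Psi(\alpha)$ for the coefficients of a vector $\Psi$. Multiplication by the power sum $p_j$ has adjoint $p_j^\perp=j\,\partial/\partial p_j$. Let $\cE s_\alpha=|\alpha|s_\alpha$. Littlewood's identity reads
\[\one_\rho:=\sum_\alpha\rho^{|\alpha|}s_\alpha=\exp\Bigl(\sum_{j\ \rm odd}\frac{\rho^jp_j}{j}+\sum_{j\ge1}\frac{\rho^{2j}p_j^2}{2j}\Bigr).\]
Put $\theta=\sqrt k$. The unitary operator $\cV=e^{\theta(p_1-p_1^\perp)}$ acts by $\cV\Psi=e^{\theta p_1-\theta^2/2}\Psi(p_1-\theta,p_2,\dots)$. Let $\Omega=\cV1$ and $Z_\rho=\cV\one_\rho$. With $u=\theta(\rho^{-1}-\rho)$, we find that $Z_\rho$ is a multiple of $\rho^{\cE}e^{up_1}\one_1$. Explicitly,
\begin{equation}\label{eq:Z}
Z_\rho(\alpha)=e^{(\rho^2-1)\theta^2/2-\rho\theta}\rho^{|\alpha|}Y_u(\alpha),\qquad
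Y_u(\alpha)=\sum_{\mu\subseteq\alpha}f^{\alpha/\mu}\frac{u^{|\alpha/\mu|}}{|\alpha/\mu|!}.
\end{equation}
For $\rho=1$ we take (\ref{eq:Z}) as the definition. Then $Q^*=\Omega^2$ is a Poisson mixture, of mean $k$, of the measures $Q_j$, and $P^*=\Omega Z_\rho$ is a probability measure. Their ratio $L_\rho=Z_\rho/\Omega$ satisfies
\begin{equation}\label{eq:LL}
\E_{Q^*}L_\rho L_{\rho'}=\sum_\alpha(\rho\rho')^{|\alpha|}\le\exp\frac{\pi^2}{6(1-\rho\rho')}.
\end{equation}

We fix $\rho=\sqrt{k/n}$, so that $u=m/\sqrt n$, and we assume $k/n\to1$. Consider this experiment. Choose $n'$ with probability proportional to $t_{n'}n^{n'/2}/n'!$, and then a uniform tableau of $n'$ cells. Choose $k'$ binomially with parameters $(n',k/n)$, and let $\alpha$ be the shape of the subtableau of $k'$ cells. The probability of the pair $(n',\alpha)$ is proportional to
\[\Omega(\alpha)\rho^{k'}N(n';\alpha)\frac{u^{n'-k'}}{(n'-k')!}.\]
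Stanley \cite[proof of Theorem 2.2]{st} gives the power series identity
\begin{equation}\label{eq:st}
\sum_{j\ge0}N(|\alpha|+j;\alpha)\frac{u^j}{j!}=e^{u+u^2/2}\,Y_u(\alpha),
\end{equation}
so $\alpha$ has distribution $P^*$. Since $t_n\sim2^{-1/2}n^{n/2}e^{-n/2+\sqrt n-1/4}$, each value of $n'$ within $\sqrt n$ of $n$ has probability at least $c/\sqrt n$. In particular,
\begin{equation}\label{eq:dom}
P_{n,k}\le n^CP^*.
\end{equation}
A power of $n$ is too much to lose when $n/m$ grows slowly, so we need a refinement.

\begin{lemma}\label{lem:depois}
In the setting of Lemma \ref{lem:mom}, $M_q(n,k)\le C(n/m)^{3/2}\,\E_{Q^*}L_\rho^q$.
\end{lemma}

\pf By (\ref{eq:st}), given $\alpha$, the variable $n'$ is a sum of independent variables, one of which is twice a Poisson variable of mean $u^2/2$. Each value of $n'$ therefore has conditional probability at most $C/u$.

If $|k'-k|\le\sqrt m$, the pair $(n,k')$ has probability at least $c/\sqrt{nm}$. So on partitions of $k'$ we have $P_{n,k'}\le C\sqrt{nm}\,P^*/u$, while $Q_{k'}$ is within constant factors of $\sqrt n\,Q^*$. Thus
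\[M_q(n,k')\le C(n/m)^{q/2}\sqrt n\sum_{\alpha\vdash k'}Q^*(\alpha)L_\rho(\alpha)^q.\]
Average over $k\le k'\le k+\sqrt m$ if $q\ge1$, and over $k-\sqrt m\le k'\le k$ if $q<1$. Then use monotonicity. \bx

\section{Slowly varying operators almost commute}\label{sec:calc}

In this section and the next, both $u$ and $J=\theta/u\sim n/m$ tend to infinity. We write $\epsilon_n=u^{-1}+J^{-1}$.

Place particles at the sites $\alpha_i-i$ of $\Z$. This identifies our Hilbert space with the charge zero part of the infinite wedge space; see \cite{ok}. We recall the dictionary. On $\ell^2(\Z)$, the symbols $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and Hilbert--Schmidt norms.

A trace class operator $b$ has a second quantization $\hat b$, which moves one particle from $x'$ to $x$ with amplitude $b(x,x')$ and the usual sign. We have $\|\hat b\|\le\|b\|_1$, and $b\mapsto\hat b$ preserves commutators and adjoints. A diagonal operator $g(x)$ becomes multiplication by $\sum_ig(\alpha_i-i)$. If $A-1$ is trace class, the minors of $A$ form an operator $\Gamma(A)$. The map $\Gamma$ preserves products and adjoints, and $\Gamma(e^b)=e^{\hat b}$.

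The powers $S^j$ and $S^{-j}$ of the right shift correspond to $p_j$ and $p_j^\perp$. Conjugation by $\cV$ corresponds to conjugation by $w=e^{\theta(S-S^{-1})}$. Let $\Pi_0$ project onto the sites $x<0$, and put
\[h=wxw^*=x-\theta(S+S^{-1}),\qquad\Pi=w\Pi_0w^*.\]
Then $h$ has simple spectrum $\Z$, and $\Pi$ is its negative spectral projection. Also $\langle\Omega,\hat b\Omega\rangle=\tr\Pi b$ and $\langle\Omega,\Gamma(A)\Omega\rangle=\det(1+\Pi(A-1)\Pi)$. The matrix of $\Pi$ is the discrete Bessel kernel. By \cite{boo}, for fixed $r$ and $0<\varphi<\pi$,
\begin{equation}\label{eq:sine}
\Pi(x+r,x)\to\frac1{2\pi}\int_{-\varphi}^{\varphi}e^{ir\xi}d\xi\qquad\hbox{when }x/\theta\to2\cos\varphi.
\end{equation}

Fix $0<\delta<1$ and let ${\cal I}=[-(2-\delta)J,(2-\delta)J]$. We say that $b=\sum_r\beta_r(x/u)S^r$ lies in $\cB$ if, for each $N$ and uniformly in $n$,
\[|\beta_r^{(j)}(y)|\le C_N(1+|r|)^{-N}(1+\mathrm{dist}(y,{\cal I}))^{-N}\qquad(j\le N).\]
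Its \textit{symbol} is $\beta(y,\xi)=\sum_r\beta_r(y)e^{ir\xi}$. Clearly $\|b\|\le C$ and $\|b\|_1\le C\theta$. The rule $S^r\beta(x/u)=\beta((x-r)/u)S^r$ and Taylor's formula give the following facts for $b,c\in\cB$ with symbols $\beta,\gamma$.
\begin{itemize}
\item $bc$ and $b^*$ lie in $\cB$, with symbols $\beta\gamma$ and $\bar\beta$ modulo $u^{-1}\cB$.
\item $u[b,c]\in\cB$, with symbol $i(\beta_\xi\gamma_y-\beta_y\gamma_\xi)$ modulo $u^{-1}\cB$.
\item $J^{-1}[h,b]\in\cB$, with symbol $2i\beta_y\sin\xi$ modulo $\epsilon_n\cB$.
\item $hb/\theta\in\cB$, with symbol $(y/J-2\cos\xi)\beta$ modulo $u^{-1}\cB$.
\end{itemize}
Put $\varphi(y)=\arccos(y/2J)$. The estimates in the next lemma depend only on $\delta$ and finitely many of the $C_N$.

\begin{lemma}\label{lem:calc}
Let $b,c,b_1,\dots,b_r\in\cB$.

{\rm(a)} $\displaystyle\tr\Pi[b,c]=\frac{i}{2\pi}\int_{-2J}^{2J}\bigl[\beta\gamma_y\bigr]_{\xi=-\varphi(y)}^{\xi=\varphi(y)}\,dy+o(J)$.

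{\rm(b)} $\|[\Pi,b]\|_2\le C\sqrt J$.

{\rm(c)} If $\sum b_i=0$, then $e^{b_1}\cdots e^{b_r}=1+d$, where $\|d\|\le C/u$ and $\|d-\frac12\sum_{i<j}[b_i,b_j]\|_1\le CJ/u$.
\end{lemma}

\pf (a) By (\ref{eq:sine}), $\tr\Pi b=\frac u{2\pi}\iint_{|\xi|<\varphi(y)}\beta\,d\xi\,dy+o(\theta)$ for every $b\in\cB$. Apply this to $u[b,c]$, and write $\beta_\xi\gamma_y-\beta_y\gamma_\xi=(\beta\gamma_y)_\xi-(\beta\gamma_\xi)_y$. The last term contributes $O(1)$, because $\varphi$ has total variation $\pi$.

(b) In the eigenbasis of $h$,
\[\sum_{i<0\le j}(j-i)(|b_{ij}|^2+|b_{ji}|^2)=\tr\Pi[b^*,[h,b]]\le CJ^2.\]
So the pairs with $j-i\ge J$ contribute $O(J)$ to $\|[\Pi,b]\|_2^2$. The other pairs have $-J<i<0$, and each such $i$ contributes at most $2\|b\|^2$.

(c) The product $A(t)=e^{tb_1}\cdots e^{tb_r}$ satisfies $A'=BA$, where $B=\sum_je^{t\,{\rm ad}\,b_1}\cdots e^{t\,{\rm ad}\,b_{j-1}}b_j$. Repeated use of $e^{t\,{\rm ad}\,b}c=c+\int_0^te^{s\,{\rm ad}\,b}[b,c]\,ds$ gives $B=t\sum_{i<j}[b_i,b_j]$ plus a remainder controlled by double commutators. The remainder has norm $O(u^{-2})$ and trace norm $O(\theta u^{-2})$. Since $\|B\|\le C/u$ and $\|B\|_1\le CJ$, integration gives the result. \bx

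\medskip
Next we choose the statistics that will detect the difference between $P^*$ and $Q^*$. Take a Schwartz function $\chi$ with orthonormal integer translates and with frequencies in $(-\pi(1+\delta),\pi(1+\delta))$; a Meyer scaling function will do. Fix $0<\Delta<\delta/20$. For each pair of integers $i=(j,l)$ such that
\[y_i=j/\Delta\in{\cal I},\qquad\kappa_i=2\pi(1+\delta)\Delta l\in[\delta,1/\delta],\]
put
\[e_i(y)=\sqrt\Delta\,\chi(\Delta y-j)e^{i\kappa_iy},\qquad\varphi_i=\varphi(y_i),\qquad v_i=\sin\varphi_i.\]
There are at most $C_\delta J$ indices, and the $v_i$ are bounded away from 0. The $e_i$ and $\bar e_i$ together are orthonormal, and the frequencies of $e_i$ lie in $[\delta/2,2/\delta]$. If $\mu_i$ are smooth functions on that interval, with derivative bounds depending only on $\delta$, then
\begin{equation}\label{eq:band}
\Bigl\|\sum_i\gamma_i\bigl(\mu_i(-i\partial_y)-\mu_i(\kappa_i)\bigr)e_i\Bigr\|_{L^2}\le C_\delta\Delta\,\|\gamma\|.
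\end{equation}
Indeed, $(\mu_i(-i\partial_y)-\mu_i(\kappa_i))e_i$ is $\Delta$ times a function of the same form as $e_i$, with a uniformly Schwartz profile in place of $\chi$. Different values of $l$ give disjoint frequency bands, and within a band the Gram matrix decays rapidly off the diagonal.

For complex numbers $\zeta_i$ with $|\zeta_i|\le M$, put
\[\gamma_i=\sqrt{\pi/\kappa_i}\,\zeta_i,\qquad G=\sum_i(\gamma_ie_i+\bar\gamma_i\bar e_i),\qquad g=G(x/u)\in\cB.\]
Regarding $\zeta_i$ as a vector in $\mathbb R^2$, we may write
\[\hat g-\tr\Pi g=\zeta\cdot\Xi=\sum_i\zeta_i\cdot\Xi_i,\]
where the $\Xi_i$ are $\mathbb R^2$-valued functions of the partition. Below, $\delta$, $\Delta$ and $M$ are fixed as $n\to\infty$, and all errors $o(J)$ are uniform in $\zeta$. The constants $C_\delta$ do not depend on $\Delta$ or $M$.

\section{Proof of Lemma \ref{lem:mom}}\label{sec:meso}

We will apply H\"older's inequality between $Q^*$ and the measure $Z_\rho^2=Q^*L_\rho^2$. For this we need a Laplace transform bound for the first measure and a Fourier transform bound for the second.

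\subsection{The Plancherel side}

The use of the Baker--Campbell--Hausdorff formula here is in the spirit of Breuer and Duits \cite{bd}.

\begin{lemma}\label{lem:lap}
$\log\E_{Q^*}e^{\zeta\cdot\Xi}\le\frac12(1+C_\delta\Delta)\|\zeta\|^2+o(J)$.
\end{lemma}

\pf Let $\sigma=(S-S^{-1})/2i$, which has symbol $\sin\xi$. Put
\[g_1=\sum_iv_i^{-1}(\gamma_ie_i-\bar\gamma_i\bar e_i)(x/u),\qquad a=\tfrac12g+\tfrac14(g_1\sigma+\sigma g_1).\]
Then $a+a^*=g$. Up to errors of order $\epsilon_n$, the symbol of $a$ is $\sum\gamma_ie_i$ at $\xi=\varphi(y)$, and is the conjugate of this at $\xi=-\varphi(y)$. So Lemma \ref{lem:calc}(a) and (\ref{eq:band}) give
\begin{equation}\label{eq:var}
\tr\Pi[a,a^*]\le(1+C_\delta\Delta)\|\zeta\|^2+o(J).
\end{equation}

Write $\|b\|_+=\|(1-\Pi)b\Pi\|_2$. We claim that $\|a\|_+=o(\sqrt J)$. In the eigenbasis of $h$ one sees that
\[\|hb\|_+\le\|[h,b]\|_+,\qquad\|b\|_+\le\|b+t[h,b]\|_+\quad(t\ge0).\]
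For $f_i=\gamma_i\mu_i(-i\partial_y)e_i$, let $A[f]=\sum_if_i(x/u)(1+\sigma/v_i)$. We have
\[(\sin\xi-v_i)(1+\sin\xi/v_i)=(\cos\varphi_i-\cos\xi)(\cos\varphi_i+\cos\xi)/v_i,\]
and $2\cos\varphi_i-2\cos\xi=(y/J-2\cos\xi)+(y_i-y)/J$. Hence
\[J^{-1}[h,A[f]]=A[2iv_if_i']+hb/\theta+\epsilon_nb'\qquad\hbox{with }b,b'\in\cB.\]
By Lemma \ref{lem:calc}(b), the last two terms are $o(\sqrt J)$ in $\|\cdot\|_+$.

Take $t=\delta/4J$. It follows that multiplying each $\mu_i(\kappa)$ by $1-\delta v_i\kappa/2$ decreases $\|A[f]\|_+$ by at most $o(\sqrt J)$. This factor lies in $[0,1-c]$ for $\kappa\in[\delta/2,2/\delta]$. After $R$ repetitions, Lemma \ref{lem:calc}(b) gives
\[\|A[\gamma_ie_i]\|_+\le CR^C(1-c)^R\sqrt J+o(\sqrt J).\]
As $R$ is arbitrary, the left side is $o(\sqrt J)$. The same argument applies to $\sum\bar\gamma_i\bar e_i(x/u)(1-\sigma/v_i)$. Modulo $u^{-1}\cB$, $a$ is the average of these two operators, so the claim follows.

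Let $r=(1-\Pi)a\Pi$ and $a_1=a-r$. Since $a_1$ preserves the range of $\Pi$, we have $\hat a_1\Omega=(\tr\Pi a)\Omega$. Therefore, with the positive operator $A=e^{-a_1^*}e^ge^{-a_1}$,
\[\E_{Q^*}e^{\zeta\cdot\Xi}=\langle\Omega,\Gamma(A)\Omega\rangle\le\exp\tr\Pi(A-1).\]
Replacing $a_1$ by $a$ changes the trace by $o(J)$. Indeed, by Duhamel's formula the change is an integral of terms $\tr\Pi b_1rb_2$ and their conjugates, where $b_1,b_2$ are bounded and $\|[\Pi,b_1]\|_2\le C\sqrt J$. Each such term is at most $C\sqrt J\,\|r\|_2$ in modulus. Finally, Lemma \ref{lem:calc}(c) gives $\tr\Pi(e^{-a^*}e^ge^{-a}-1)=\frac12\tr\Pi[a,a^*]+o(J)$, and we apply (\ref{eq:var}). \bx

\subsection{Removing the long waves}

The bound (\ref{eq:LL}) has exponent $\sim\pi^2J/6$. Of this, $\pi^2J/8$ comes from the linear terms in Littlewood's identity, and we must remove it.

For bounded $\nu:\Z\to[0,\infty)$, let $\cN_\nu$ be the sum of $\nu(x)$ over the particles at $x\ge0$ and the vacancies at $x<0$. Thus $\cN=\cN_1$ is twice the side of the Durfee square, and $\cN\le2\sqrt\cE$. Conjugating $\hat b$ by $e^{\cN_\nu}$ multiplies $b(x,x')$ by $e^{\tilde\nu(x)-\tilde\nu(x')}$, where $\tilde\nu=\nu$ on $x\ge0$ and $\tilde\nu=-\nu$ on $x<0$.

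We use the standard weighted energy estimate, which follows by differentiating $\|e^{\cK_t}\Psi_t\|^2$. If $\Psi_t'=B_t\Psi_t$, and if $\mathrm{Re}\,(e^{\cK_t}B_te^{-\cK_t})\le c-\cK_t'$ as quadratic forms, then
\begin{equation}\label{eq:energy}
\|e^{\cK_1}\Psi_1\|\le e^c\|e^{\cK_0}\Psi_0\|.
\end{equation}
All vectors below lie in the domain of every $e^{s\cN}$. That domain is preserved by $p_j$, $p_j^\perp$, $\hat b$ and $e^{\hat b}$, which justifies the differentiations.

\begin{lemma}\label{lem:wt}
{\rm(a)} If $d$ is self-adjoint and trace class, and $\|d\|\le\eta\le1$, then
\[\|e^{\hat d}\Psi\|\le\exp\bigl(\tr\Pi_0d+C\|d\|_2^2/\eta\bigr)\,\|e^{2\eta\cN}\Psi\|.\]

{\rm(b)} Fix a real $g_0\in C_c^\infty(\mathbb R)$ with $g_0(2\cos\xi)=\sum_{j=1}^Kc_j\cos j\xi$. Let $X_0$ be $\sum_ig_0((\alpha_i-i)/\theta)$ minus its $Q^*$-mean, and let $B=\frac12\sum c_j(p_j+p_j^\perp)$. For $\Psi=1$ or $\one_\rho$, for $0\le\eta\le1$, and for large $n$,
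\[\|e^{\eta\cN}\cV^*e^{-X_0}\cV\Psi\|\le C\,\|e^{\eta\cN+C\cE/\theta}e^{-B}\Psi\|.\]
\end{lemma}

\pf (a) Use (\ref{eq:energy}) with $B_t=\hat d$ and $\cK_t=2\eta(1-t)\cN$. Split $d$ into blocks according to $\Pi_0$. The diagonal blocks are unchanged by the conjugation, and contribute at most $\tr\Pi_0d+\eta\cN$. The others create or remove one particle--vacancy pair. By Cauchy--Schwarz, in a unit vector they contribute at most
\[C\|d\|_2\langle\cN\rangle^{1/2}\le\eta\langle\cN\rangle+C\|d\|_2^2/\eta.\]

(b) Put $\tilde g=w^*g_0(x/\theta)w$ and $b=g_0(S+S^{-1})$. Then $X:=\cV^*X_0\cV$ is the second quantization of $\tilde g$ minus $\tr\Pi_0\tilde g$, and $b$ corresponds to $B$. Write $g_0(t)=\int\check g_0(s)e^{ist}ds$, and let $C_r(s)$ be the $r$th Fourier coefficient of $e^{2is\cos\xi}$. The identity
\[w^*e^{i\kappa x}w=e^{i\kappa x/2}\,e^{2i\theta\sin(\kappa/2)(S+S^{-1})}\,e^{i\kappa x/2}\]
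gives
\[\tilde g(x+r,x)=\int\check g_0(s)e^{is(x+r/2)/\theta}\,C_r\bigl(2\theta\sin\tfrac s{2\theta}\bigr)ds,\qquad b(x+r,x)=\int\check g_0(s)C_r(s)\,ds.\]
Both $C_r(s)$ and $C_r'(s)$ are $O((1+|s|)^N(1+|r|)^{-N})$ for every $N$. Hence
\[|(b-\tilde g)(x+r,x)|\le C(1+|r|)^{-5}\nu(x),\qquad\nu(x)=\min(1,(|x|+1)/\theta).\]

Let $\cK_t=\eta\cN+(1-t)C_0\cN_\nu$, with $C_0$ to be chosen. Conjugation by $e^{\cK_t}$ multiplies these entries by at most $e^5$ when $|r|\le\theta/C_0$, and by at most $e^{2+2C_0}$ otherwise. For large $\theta$ the conjugated entries are therefore at most $C_1(1+|r|)^{-4}\nu(x)$, with $C_1$ independent of $C_0$.

In a unit vector, a move between two sites $x,x'\ge0$ has expectation at most the average of their mean occupation numbers. For two negative sites the same holds with vacancies. The moves across the origin contribute $O(1)$ in total. Since $\nu(x)\le(1+|r|)\nu(x+r)$, we get
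\[\mathrm{Re}\,\bigl(e^{\cK_t}(B-X)e^{-\cK_t}\bigr)\le C_2\,\cN_\nu+C,\]
with $C_2$ independent of $C_0$. Take $C_0=C_2$.

Now let $\Psi_t=e^{-tX}e^{(t-1)B}\Psi$, so that $B_t=e^{-tX}Be^{tX}-X$. This differs from $B-X$ by the second quantization of an operator of bounded trace norm, because $\|[b,\tilde g]\|_1=\|[b,g_0(x/\theta)]\|_1=O(1)$. So (\ref{eq:energy}) applies, and $\cN_\nu\le3\cE/\theta$ finishes the proof. \bx

\medskip
Fix $K$, and from now on take $c_j=1/j$ for odd $j\le K$ and $c_j=0$ otherwise. Put $\tilde Z=e^{-X_0}Z_\rho$. We claim that for every fixed real $c$, and for $\eta=o(1)$,
\begin{equation}\label{eq:low}
\E_{Q^*}e^{cX_0}=O(1),\qquad\|e^{\eta\cN}\cV^*\tilde Z\|^2\le\exp\Bigl\{\Bigl(\frac{\pi^2}{24}+\frac1K+o(1)\Bigr)J\Bigr\}.
\end{equation}
The first bound is Lemma \ref{lem:wt}(b) for $\Psi=1$ and a multiple of $g_0$.

For the second, let $\phi_c=\exp(zp_j^2/2j+cp_j/j)$ with $0\le z<1$. Then
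\[\|\phi_c\|^2=(1-z^2)^{-1/2}\exp\frac{c^2}{j(1-z)},\qquad e^{-(p_j+p_j^\perp)/2j}\phi_c=O(1)\,\phi_{c-(1+z)/2}\]
for bounded $c$. So, up to a bounded factor, $e^{-B}$ changes the linear coefficient $\rho^j$ in $\one_\rho$ to $-(1-\rho^j)^2/2$ for odd $j\le K$. Since $\cN\le J+\cE/J$, the weight in Lemma \ref{lem:wt}(b) is at most $e^{o(J)}e^{o(1/J)\cE}$. Applying it replaces $\rho$ by some $\tilde\rho$ with $\tilde\rho^2=e^{-(1+o(1))/J}$. The logarithm of the squared norm is thus at most
\[-\frac12\sum_{j\ge1}\log(1-\tilde\rho^{4j})+\sum_{j>K}\frac{\tilde\rho^{2j}}{j(1-\tilde\rho^{2j})}+o(J),\]
which gives (\ref{eq:low}).

\subsection{The Fourier transform of $\tilde Z^2$}

The next proof adapts the complex translation method of McBryan and Spencer \cite{ms}.

\begin{lemma}\label{lem:four}
We have
\[\log|\langle\tilde Z,e^{i\zeta\cdot\Xi}\tilde Z\rangle|\le\Bigl(\frac{\pi^2}{24}+\frac1K\Bigr)J-\frac12\sum_i(\coth\kappa_iv_i-C_\delta\Delta)|\zeta_i|^2+o(J).\]
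\end{lemma}

\pf We first find operators that annihilate $\tilde Z$. Let $n_x$ be the occupation number of $x$. For a summable $f(x)$, apply the second quantization of $(1+S)f(1-S^{-1})$ to $\one_1$. The coefficient of any $s_\alpha$ is
\[\sum_xf(x)\bigl(n_x+n_{x+1}(1-n_x)-n_x(1-n_{x+1})-n_{x+1}\bigr)=0.\]
Since $\tilde Z$ is a multiple of $e^{-X_0}\rho^{\cE}e^{up_1}\one_1$, it follows that $\hat a\tilde Z=0$ for
\[a=e^{-g_0(x/\theta)}\rho^xe^{uS}\,(1+S)f(1-S^{-1})\,e^{-uS}\rho^{-x}e^{g_0(x/\theta)}.\]
No operator here lowers the degree by more than one, so this conjugation involves only finite sums in each degree. We choose $f=F(x/u)$, where
\[F=\sum_i(A_ie_i-\bar A_i\bar e_i),\qquad A_i=\frac{\gamma_ie^{i\kappa_i\cos\varphi_i}}{4v_i\sinh\kappa_iv_i}.\]

With $\nabla F(y)=u(F(y-1/u)-F(y))$, we have $e^{uS}fe^{-uS}=\sum_{r\ge0}(\nabla^rF)(x/u)S^r/r!$. As $F$ has bounded frequencies, this lies in $\cB$, with symbol $F(y-e^{i\xi})$ modulo $u^{-1}\cB$. The outer conjugations multiply the coefficient of $S^r$, $r\ge-1$, by $1+O(|r|/J)$. Hence $a\in\cB$, with symbol $2i\sin\xi\,F(y-e^{i\xi})$ modulo $\epsilon_n\cB$.

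By (\ref{eq:band}), the values of this symbol at $\xi=\pm\varphi(y)$ are
\[\pm\sum_i\frac{i}{2\sinh\kappa_iv_i}\bigl(\gamma_ie^{\pm\kappa_iv_i}e_i-\bar\gamma_ie^{\mp\kappa_iv_i}\bar e_i\bigr),\]
with an error of $L^2$ norm at most $C_\delta\Delta\|\zeta\|+o(\sqrt J)$. Likewise $\partial_y$ may be replaced by $i\kappa_i$ on $e_i$ and by $-i\kappa_i$ on $\bar e_i$. Put $\Sigma=\sum_i|\zeta_i|^2\coth\kappa_iv_i$. Lemma \ref{lem:calc}(a) gives
\[\tr\Pi[a,a^*]=\Sigma,\qquad i\tr\Pi[a+a^*,g]=-2\Sigma,\]
each with an error of at most $C_\delta\Delta\|\zeta\|^2+o(J)$.

Let $A=e^{a^*}e^{ig}e^{-a}$ and $d=\frac12\log A^*A$. Because $\hat a\tilde Z=0$,
\[|\langle\tilde Z,e^{i\hat g}\tilde Z\rangle|=|\langle\tilde Z,\Gamma(A)\tilde Z\rangle|\le\|\tilde Z\|\,\|e^{\hat d}\tilde Z\|.\]
The six exponents in $A^*A$ sum to zero. By Lemma \ref{lem:calc}(c), $\|d\|\le C/u$, $\|d\|_2^2\le CJ/u$, and
\[\bigl\|2d-i[a+a^*,g]-[a,a^*]\bigr\|_1=o(J).\]
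Thus $\tr\Pi d\le-\Sigma/2+C_\delta\Delta\|\zeta\|^2+o(J)$. Apply Lemma \ref{lem:wt}(a) to $w^*dw$ and $\cV^*\tilde Z$ with $\eta=u^{-1/2}$, and then use (\ref{eq:low}). \bx

\subsection{Combining the two bounds}

Put $\tau_i=e^{-2\kappa_iv_i}$ and $\omega_i=\tau_i/(1+\tau_i)<\frac12$. Given $\varepsilon>0$, choose $R$ with $R^{q-2}<\varepsilon/2$, and let
\[W_i=\min\bigl(e^{\omega_i|\Xi_i|^2/2},R\bigr),\qquad W=\prod_iW_i.\]
By H\"older's inequality, (\ref{eq:LL}) and (\ref{eq:low}), the event $X_0>\varepsilon J$ contributes $O(e^{-AJ})$ to $\E_{Q^*}L_\rho^q$, for every fixed $A$. The complementary event contributes at most
\begin{equation}\label{eq:holder}
\bigl(e^{2\varepsilon J}\langle\tilde Z,W^{q-2}\tilde Z\rangle\bigr)^{q/2}\bigl(\E_{Q^*}W^q\bigr)^{1-q/2}.
\end{equation}

Let $\zeta_i$ and $\zeta_i'$ be centered Gaussian vectors in $\mathbb R^2$, with covariance matrices $q\omega_iI$ and $(2-q)\omega_iI$. If $M$ is large enough, then for every value of $\Xi_i$,
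\[W_i^q\le(1+\varepsilon)\,\E\bigl[e^{\zeta_i\cdot\Xi_i};|\zeta_i|\le M\bigr],\qquad
W_i^{q-2}\le\varepsilon+\E\bigl[e^{i\zeta_i'\cdot\Xi_i};|\zeta_i'|\le M\bigr].\]
The second inequality only needs $\Pr(|\zeta_i'|>M)<\varepsilon/2$. The first holds by uniform convergence on the disc where $e^{\omega_i|\Xi_i|^2/2}\le R$. It persists outside that disc because its right side increases with $|\Xi_i|$.

Multiply over $i$, treating the term $\varepsilon$ as a point mass at $\zeta_i'=0$. For small $\Delta$, Lemmas \ref{lem:lap} and \ref{lem:four} yield
\begin{align*}
\E_{Q^*}W^q&\le e^{o(J)}\prod_i\frac{1+\varepsilon}{1-(1+C_\delta\Delta)q\omega_i},\\
\langle\tilde Z,W^{q-2}\tilde Z\rangle&\le e^{(\pi^2/24+1/K+o(1))J}\prod_i\Bigl(\varepsilon+\frac1{1+(2-q)\omega_i(\coth\kappa_iv_i-C_\delta\Delta)}\Bigr).
\end{align*}
At $\Delta=0$ the two denominators are $(1+(1-q)\tau_i)/(1+\tau_i)$ and $(1+(1-q)\tau_i)/(1-\tau_i)$.

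Now let $n\to\infty$, $\varepsilon\to0$, $\Delta\to0$, $\delta\to0$ and $K\to\infty$, in that order. The points $(y_i,\kappa_i)$ have density $1/(2\pi(1+\delta))$. Substituting $y=2J\cos\varphi$ and $s=2\kappa\sin\varphi$ shows that a sum $J^{-1}\sum_i\phi(\tau_i)$ becomes $\frac12\int_0^\infty\phi(e^{-s})\,ds$. Since $\int_0^\infty\log(1-ze^{-s})\,ds=-\mathrm{Li}_2(z)$, we obtain from (\ref{eq:holder})
\begin{align*}
\limsup\frac{\log\E_{Q^*}L_\rho^q}{J}&\le\frac q2\Bigl(\frac{\pi^2}{24}+\frac{\mathrm{Li}_2(q-1)}2-\frac{\pi^2}{12}\Bigr)+\Bigl(1-\frac q2\Bigr)\Bigl(\frac{\mathrm{Li}_2(q-1)}2+\frac{\pi^2}{24}\Bigr)\\
&=\psi(q).
\end{align*}
Together with Lemma \ref{lem:depois}, this proves Lemma \ref{lem:mom}. \bx

\section{The last $O(\sqrt n)$ letters}\label{sec:window}

In this section $u=m/\sqrt n\to s<\infty$. We show that $\log Y_R$ is almost a sum of local terms, and then express $\log L_{n,k}$ through it.

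\begin{lemma}\label{lem:cut}
Let $\cal D$ be a finite set of diagonals. Let $Y_R^{\cal D}(\alpha)$ be the part of the sum $Y_R(\alpha)$ in which $\alpha/\mu$ has no cell on these diagonals. Then $Y_R^{\cal D}\le Y_R\le e^{(R+R^2/2)|{\cal D}|}\,Y_R^{\cal D}$.
\end{lemma}

\pf The term of $Y_R(\alpha)$ indexed by $\mu$ is the volume of the set of order preserving maps from $\alpha/\mu$ to $[0,R]$. For each diagonal of $\cal D$ in turn, adjoin to $\mu$ all cells weakly northwest of the last cell of $\alpha$ on that diagonal. Each step adds a possibly empty Young diagram, rotated by $180^\circ$. We end at a partition $\mu'$ for which $\alpha/\mu'$ avoids $\cal D$, and $\mu$ can be recovered from $\mu'$ and the added shapes. Dropping the order constraints between the pieces only increases the volume. The volumes of all possible shapes of one piece sum to $\sum t_jR^j/j!=e^{R+R^2/2}$. \bx

\medskip
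Cutting along three adjacent diagonals shows that adding one cell to $\alpha$ changes $\log Y_R(\alpha)$ by at most $3(R+R^2/2)$.

\begin{lemma}\label{lem:lln}
If $R_n\to R\ge0$, then $\theta^{-1}\log Y_{R_n}$ converges in $P_{n,k}$-probability to a constant $y$ that depends only on $s$ and $R$.
\end{lemma}

\pf We first work under $P^*$, where we follow Bufetov \cite{bu} in averaging local patterns. By (\ref{eq:Z}), $P^*$ is a Schur measure with one free boundary. Its particles form a Pfaffian process \cite{bor}, with the following kernel \cite[Theorem 2.2]{bbnv}. Put $E_x(z)=z^{-x}e^{\theta(\rho z-1/(\rho z))}$. The entries ${\sf K}_{11}$, ${\sf K}_{12}$, ${\sf K}_{22}$ at $(x,x')$ are $(2\pi i)^{-2}$ times the integrals, over circles $|z|>|z'|>1$, of
\begin{gather*}
\frac{E_x(z)E_{x'}(z')\,(z-z')}{zz'(z+1)(z'+1)(zz'-1)},\qquad
\frac{E_x(z)E_{x'}(z')^{-1}(zz'-1)}{z(z+1)(z'-1)(z-z')},\\
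\frac{E_x(z)^{-1}E_{x'}(z')^{-1}(z-z')}{(z-1)(z'-1)(zz'-1)},
\end{gather*}
and ${\sf K}_{21}(x,x')=-{\sf K}_{12}(x',x)$.

We deform the contours as in \cite{or}. Let $t=x/\theta$ and $t'=x'/\theta$ have limits in $(-2,2)$. Then $E_x(z)$ is $z^{-x}e^{\theta(z-1/z)}$ times a factor that tends to $e^{-s(z+1/z)/2}$. For a small fixed $\epsilon$, let $C_t^\pm$ be the curve $\log|z|=\pm\epsilon(t-2\cos\arg z)$. On $C_t^\pm$,
\[\pm\mathrm{Re}\,(z-1/z-t\log z)\le-\tfrac\epsilon2(t-2\cos\arg z)^2.\]
Move each variable that carries $E$ to its curve $C^+$, and each that carries $1/E$ to its curve $C^-$. The poles at $\pm1$ are not crossed, since $C^+$ encloses $-1$ and $C^-$ encloses $1$. The singularity at $zz'=1$ or $z=z'$ is met at two transversal crossings and is integrable. So the new double integrals tend to 0 by dominated convergence.

The residue at $zz'=1$ or $z=z'$ leaves an integral of $z^{\pm(x'-x)}$ times a convergent function. Its endpoints satisfy $4\cos\arg z=t+t'$. It may be taken along a circular arc that avoids the poles and on which $|z^{\pm(x'-x)}|=e^{-\epsilon\theta(t-t')^2/2}$. Hence the kernel converges when $x-x'$ is fixed, and it tends to 0 when $t$ and $t'$ have different limits.

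Thus the probability of a given particle pattern near the site $t\theta$ converges for each $t\in(-2,2)$, and patterns at different values of $t$ are asymptotically independent. By Chebyshev's inequality, the frequency of each pattern in the range $|x|\le(2-\delta)\theta$ converges in probability.

Cut along every $\ell$th diagonal. Then $Y_{R_n}^{\cal D}$ is a product over strips. The logarithm of each factor is a continuous function of $R_n$ and of the pattern in that strip, and it lies in $[0,R_n\ell]$. By Baik and Rains \cite{br}, the first row and column of a uniform tableau of $n'$ cells are asymptotic to $2\sqrt{n'}$ in probability. So with probability tending to 1 only the diagonals with $|x|\le(2+\delta)\theta$ matter, and the strips outside $|x|\le(2-\delta)\theta$ contribute $O(\delta\theta)$. By Lemma \ref{lem:cut}, the cuts cost $O(\theta/\ell)$. Letting $\delta\to0$ and $\ell\to\infty$ proves convergence to a constant $y$ under $P^*$.

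To pass to fixed sizes, put
\[e(n',k')=\E_{P_{n',k'}}\min\bigl(1,|\theta^{-1}\log Y_{R_n}-y|\bigr).\]
Changing $k'$ by one changes this by $O(1/\theta)$. The identity $p_1^\perp\one_1=(p_1+1)\one_1$ gives, for $\alpha\vdash k'$ and $n'\ge k'+2$,
\[N(n';\alpha)=N(n'-1;\alpha)+(n'-1-k')N(n'-2;\alpha)+\sum_{\mu\subset\alpha,\ |\mu|=k'-1}N(n'-2;\mu).\]
So $P_{n',k'}$ is a mixture of $P_{n'-1,k'}$, of $P_{n'-2,k'}$, and of $P_{n'-2,k'-1}$ with one random cell added. Hence
\[e(n',k')\le\max\bigl(e(n'-1,k'),e(n'-2,k')\bigr)+O(1/\theta).\]
Let $k_0=k-\lceil2\varepsilon\theta\rceil$, with $\varepsilon$ small. For every $n'\in[n-\varepsilon\theta,n]$ we obtain
\[e(n,k)\le e(n',k_0)+e(n'-1,k_0)+O(\varepsilon).\]
In the experiment of section \ref{sec:pois}, each of these values $n'$ and $n'-1$ has probability at least $c/\theta$. Given any one of them, $k'=k_0+O(\varepsilon\theta)$ with probability tending to 1. The result for $P^*$ therefore shows that the average of the right side over $n'$ is $O(\varepsilon)+o(1)$. Thus $e(n,k)\to0$. \bx

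\medskip
\noindent{\bf Proof of Lemma \ref{lem:win}.} Write $P=P_{n,k}$. By (\ref{eq:dom}), $L_{n,k}\le n^CL_\rho$. Also $\E_P(L_\rho/L_{n,k})\le n^C$, because $Q_k\le n^CQ^*$. So $\log L_{n,k}-\log L_\rho=O(\log n)$ with probability tending to 1.

Fix $R>s$, and define $\rho'<\rho$ by $\theta(1/\rho'-\rho')=R$. For $\alpha\vdash k$, equation (\ref{eq:Z}) gives
\[\log L_\rho-\log L_{\rho'}=\log Y_u-\log Y_R+\theta(R-u)+O(1).\]
By Lemma \ref{lem:lln}, this divided by $\theta$ converges in probability to a constant $\Phi_R(s)$. It remains to show that
\begin{equation}\label{eq:tail}
\E_P|\log L_{\rho'}|\le C\theta/R+C\log n,
\end{equation}
with $C$ independent of $R$. For then $\Phi_R(s)$ is Cauchy as $R\to\infty$, and its limit serves as $\Phi(s)$.

By (\ref{eq:LL}) and (\ref{eq:dom}), $\E_PL_{\rho'}\le n^Ce^{C\theta/R}$. Jensen's inequality then bounds the mean of the positive part of $\log L_{\rho'}$ as in (\ref{eq:tail}).

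For the negative part, let $\sigma=\sqrt{\rho'/\rho}$. The symmetric operator $\cV\sigma^{\cE}\cV^*$ is a positive multiple of $e^{\theta(1-\sigma)p_1}\sigma^{\cE}e^{\theta(1-\sigma)p_1^\perp}$. It has nonnegative entries and it fixes $\Omega$. Conjugating it by the function $\Omega(\alpha)$ therefore gives a Markov kernel $\cal T$, reversible for $Q^*$, with ${\cal T}L_\rho=L_{\rho\sigma}$ and ${\cal T}L_{\rho\sigma}=L_{\rho'}$. By (\ref{eq:dom}), the measure $P'=P{\cal T}$ has a density $\ell'\le n^CL_{\rho\sigma}$ with respect to $Q^*$. By Jensen's inequality and the nonnegativity of relative entropy,
\[\E_P\log L_{\rho'}\ge\E_{P'}\log L_{\rho\sigma}\ge\E_{P'}\log\ell'-C\log n\ge-C\log n.\]
This proves (\ref{eq:tail}), and with it the lemma. \bx

\end{document}
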